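\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\renewcommand{\S}{\mathbb S}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmax}{\operatorname{max}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Ricci curvature, rational connectedness and fundamental group}
\author{Claude}
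\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a compact complex manifold has finite fundamental group if and only if its product with two suitable projective spaces carries a Hermitian metric of positive Riemannian Ricci curvature. Thus a compact K\"ahler manifold with such a metric, which is uniruled by theorems of Yang and Ou, need not be rationally connected, projective or simply connected. We also find the correction that restores rational connectedness. If $\theta$ is the Lee form, the condition $\Ric+t\nabla\theta>0$ forces a compact K\"ahler manifold to be rationally connected when $t=1$, and for no other real number $t$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper continues the study, taken up by X.~Yang in \cite{Y}, of what the Riemannian curvature of a Hermitian metric says about the complex structure. Yang treated the scalar curvature, and we treat the Ricci curvature.

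Yang proved that the canonical bundle of a compact Hermitian manifold with quasi-positive \emph{Riemannian scalar curvature} is not pseudo-effective. If the manifold also admits some K\"ahler metric, it is therefore uniruled (\cite{BDPP,Ou}). This is the conclusion one would draw if the given metric were itself K\"ahler. For the Ricci curvature, the K\"ahler conclusions are much stronger: a compact manifold with a K\"ahler metric of positive Ricci curvature is projective, simply connected and rationally connected (\cite{Ko,Ca92,KMM}). They remain true for a compact K\"ahler manifold with a Hermitian metric of positive second \emph{Chern} Ricci curvature (\cite{Y18}, see also \cite{CDP}). It is natural to ask whether they also hold for the \emph{Riemannian Ricci curvature}.

Our first main result shows that all three fail. Up to products with projective spaces, Myers' theorem is the only obstruction.

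\begin{theorem}\label{A}
For a compact complex manifold $Z$, the following are equivalent.
\begin{enumerate}
\item The group $\pi_1(Z)$ is finite.
\item For some $k$ and $N$, the manifold $Z\times\P^k\times\P^N$ has a Hermitian metric with positive Riemannian Ricci curvature.
\end{enumerate}
In this case one can take any $k\geq k_0$, where $k_0$ depends only on $\pi_1(Z)$, and then any sufficiently large $N$. If $Z$ is simply connected, any $k\geq 0$ with $k+\dim_\C Z\geq4$ will do.
\end{theorem}

\noindent The complex structure here is the product one, and nothing is assumed about $K_Z$. For instance, $Z$ may be a non-projective $K3$ surface or a simply connected manifold of general type. By Yang's theorem, the projective factors cannot both be omitted in these cases. They can be traded for a weight function:

\begin{theorem}\label{B}
Let $X$ be a compact complex manifold of dimension $n$. Suppose that either
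\begin{enumerate}
\item $X$ is simply connected and $n\geq4$; or
\item $\pi_1(X)$ is isomorphic to a finite subgroup of $SU(r)$, $r\geq2$, and $n\geq 2r^2+7$.
\end{enumerate}
Then $X$ has a Hermitian metric and a smooth function $f$ with $\Ric+\nabla^2f>0$.
\end{theorem}

Our second main result locates the source of this flexibility. Let $\theta$ be the Lee form of a Hermitian metric, and let $\nabla\theta$ be its symmetrized Levi-Civita derivative.

\begin{theorem}\label{C}
For a real number $t$, the following statement holds if and only if $t=1$: every compact K\"ahler manifold which has a Hermitian metric with
$$\Ric+t\nabla\theta>0$$
is projective and rationally connected.
\end{theorem}

\noindent Balanced metrics are those with $\theta=0$. Hence

\begin{corollary}\label{D}
A compact K\"ahler manifold which has a balanced metric with positive Riemannian Ricci curvature is projective and rationally connected.
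\end{corollary}

\noindent The case $t=1$ is a special case of Theorem \ref{rigid}, which also extends a result of Heier and Wong \cite{HW} on K\"ahler metrics with $k$-positive Ricci curvature. For earlier Bochner formulas on Hermitian and balanced manifolds, see \cite{GI,LY}.

The closest earlier work on the constructive side is Riemannian. Reiser and Tripaldi \cite{RT} proved surgery theorems for the condition $\Ric+\nabla^2f>0$, along points and along round totally geodesic spheres, and obtained such metrics on all closed simply connected spin $5$-manifolds. Homotopy spheres are treated in \cite{Li}. The use of multiply warped metrics in surgery goes back to Sha and D.~Yang \cite{SY}, and the passage from a weight to a warped product is due to Lott \cite{Lo}. Our overall plan follows that of Gromov and Lawson \cite{GL} for scalar curvature. Purely Riemannian statements serve here only as tools, and we claim no priority for them.

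The difficulty is to keep the metric compatible with a \emph{given} complex structure. We place the low-dimensional topology of $X$ on a totally real submanifold, along which the Hermitian condition is no constraint. The rest of $X$ consists of handles of index at least three. We cross them by conformal changes and by a model metric which is conformally flat on each factor of a splitting $\C^j\times\C^{n-j}$. The method gives no explicit bound for $N$.

\section{Preliminaries}

Compact complex manifolds are assumed connected. A \emph{K\"ahler manifold} is a complex manifold admitting some K\"ahler metric. The symbols $\nabla$, $\Ric$ and $\Delta=\mathrm{tr}\,\nabla^2$ always refer to the Levi-Civita connection.

\subsection{The Lee form and the weighted Ricci curvature}
Let $g$ be a Hermitian metric with fundamental form $\omega$, in complex dimension $n$. Its Lee form is $\theta=\Lambda d\omega$. It satisfies $d\omega^{n-1}=\theta\wedge\omega^{n-1}$, and on functions
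\begin{equation}\label{chern}
\Delta_\theta:=\Delta-\la\theta,d\,\cdot\,\ra=2g^{i\bar j}\p_i\p_{\bar j}.
\end{equation}

We fix $t\in\R$ and work in two settings at once.
\begin{itemize}
\item In the \emph{complex case}, $M$ is a complex manifold, ``metric'' means Hermitian metric, and $\cR_f=\Ric+t\nabla\theta+\nabla^2f$.
\item In the \emph{real case}, $M$ is a smooth manifold, ``metric'' means Riemannian metric, and $\cR_f=\Ric+\nabla^2f$.
\end{itemize}
A function is \emph{strictly convex} if its Hessian is positive definite. The boundary of $\{\rho\leq0\}$, on which $d\rho\neq0$, is \emph{strictly convex} if $\nabla^2\rho>0$ on $\ker d\rho$. If the latter inequality holds on a compact set, then $e^{C\rho}$ is strictly convex near that set for large $C$.

\begin{definition}
A compact smooth domain $\Omega\subset M$ is \emph{positive} if there are a metric and a function $f$ near $\Omega$ such that $\cR_f>0$ on $\Omega$ and $\p\Omega$ is strictly convex or empty.
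\end{definition}

\subsection{Conformal changes}
Let $\tilde g=e^{2u}g$ in real dimension $m$. For any function $F$,
\begin{equation}\label{hess}
\tilde\nabla^2F=\nabla^2F-du\otimes dF-dF\otimes du+\la du,dF\ra g.
\end{equation}
Also $\widetilde{\Ric}=\Ric-(m-2)(\nabla^2u-du\otimes du)-(\Delta u+(m-2)|du|^2)g$. So in the real case, with $\tilde f=f+(m-2)u$,
\begin{equation}\label{conf}
\tilde\cR_{\tilde f}=\cR_f-(\Delta u-\la df,du\ra)g-(m-2)du\otimes du-du\otimes df-df\otimes du.
\end{equation}

\subsection{Warped products}\label{wp}
Let $g_\S$ be the unit round metric on $\S^{\lambda-1}$, and let $g_1,g_2$ be flat metrics in dimensions $p_1,p_2\geq 0$. For functions $a,b_1,b_2,f$ of a real variable $s$, consider
\begin{equation}\label{warp}
g=e^{2a}(ds^2+g_\S)+e^{2b_1}g_1+e^{2b_2}g_2,
\end{equation}
and put
$$\alpha=a',\qquad \beta_i=b_i',\qquad \kappa=f'-(\lambda-2)\alpha-p_1\beta_1-p_2\beta_2.$$
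The tensor $e^{2a}(\Ric+\nabla^2f)$ is diagonal. By the Appendix, its eigenvalues along $\p_s$, the sphere and the two flat factors are
\begin{equation}\label{E}
\begin{aligned}
E_0&=\kappa'-\alpha'-\kappa\alpha-(\lambda-2)\alpha^2-p_1\beta_1^2-p_2\beta_2^2,\\
E_\S&=\lambda-2-\alpha'+\kappa\alpha,\\
E_i&=-\beta_i'+\kappa\beta_i\qquad(i=1,2).
\end{aligned}
\end{equation}
We shall prescribe $\alpha,\beta_i,\kappa$ and recover $a,b_i,f$ by integration. The expressions \eqref{E} are affine in the derivatives. Hence a continuous, piecewise smooth path along which they are positive (for both one-sided derivatives) can be mollified near its break points without losing positivity. This preserves the relation $\beta_1=\alpha+1$ if it holds.

\subsection{The regularized maximum}
For $\nu>0$, let
$$\rmax_\nu(v,w)=\frac{v+w}2+h_\nu\Big(\frac{v-w}2\Big),$$
where $h_\nu$ is smooth and even, $h_\nu''>0$ on $(-\nu/2,\nu/2)$, and $h_\nu=|\cdot|$ elsewhere. Then $\rmax_\nu$ is convex and $\max\leq\rmax_\nu\leq\max+\nu/2$. Its partial derivatives are non-negative with sum $1$. The derivative in $v$ vanishes exactly when $v\leq w-\nu$, and there $\rmax_\nu(v,w)=w$.

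\subsection{Two quoted results}\label{quoted}
\begin{enumerate}
\item (Wall \cite{W}.) Let $W$ be a compact connected manifold of dimension at least $6$ such that the pair $(W,\p W)$ is $2$-connected. Then $W$ is obtained from a collar of $\p W$ by attaching handles of index at least $3$.
\item Let $X$ be a compact K\"ahler manifold. Its \emph{rational quotient} is a dominant meromorphic map $X\dashrightarrow Y$ with rationally connected general fiber, where $Y$ is a compact K\"ahler manifold which is not uniruled (\cite{Ca04,GHS}). If $\dim Y>0$, then $K_Y$ is pseudo-effective (\cite{BDPP} for projective $Y$, \cite[Theorem~1.1]{Ou} in general). If $\dim Y=0$, then $X$ is rationally connected and hence projective.
\end{enumerate}

\section{The weighted Ricci curvature and handles}

In this section we show that positive domains can be enlarged by handles. We begin with two lemmas.

\begin{lemma}\label{corner}
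Let $D\subset M$ be compact and given near its boundary by $\rho_1\leq0$, $\rho_2\leq0$, with $\rho_i$ smooth. Let $F_i=D\cap\{\rho_i=0\}$. Suppose that $\cR_f>0$ on $D$ and that
\begin{enumerate}
\item along $F_i$, we have $d\rho_i\neq0$ and $\nabla^2\rho_i\geq0$ on $\ker d\rho_i$;
\item along $F_1\cap F_2$, we have $\la d\rho_1,d\rho_2\ra\geq0$.
\end{enumerate}
Then $D$ becomes a positive domain after its corners are rounded.
\end{lemma}

\begin{proof}
Let $u=\rmax_\nu(\rho_1,\rho_2)$, extended smoothly over $D$. Along $F_i$, the form $du$ is a convex combination of $d\rho_1$ and $d\rho_2$ in which $d\rho_i$ has coefficient at least $1/2$. For small $\nu$, the other coefficient vanishes except close to $F_1\cap F_2$. So $\la du,d\rho_i\ra>0$ on $F_i$. Replace $g$ by $e^{2\eps u}g$ with $\eps>0$ small. Then $\cR_f$ stays positive, and by \eqref{hess} the inequality in (1) becomes strict.

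For large $C$, the function $\sigma_i=e^{C\rho_i}-1$ is now strictly convex near $F_i$. Let $\rho=\rmax_{\nu'}(\sigma_1,\sigma_2)$ with $\nu'$ small. At a zero of $\rho$, the function $\sigma_i$ enters $\rho$ only if the point is close to $F_i$. Hence $\rho$ is strictly convex along its zero set, and $d\rho\neq0$ there by (1) and (2). The required domain is $\{\rho\leq0\}$.
\end{proof}

On $\R^\lambda\times\R^{p_1}\times\R^{p_2}$ we use coordinates $(x,y_1,y_2)$ and write $s=-\log|x|$. The metric
\begin{equation}\label{model}
e^{2b_1(s)}\big(|dx|^2+|dy_1|^2\big)+e^{2b_2(s)}|dy_2|^2
\end{equation}
has the form \eqref{warp} with $a=b_1-s$, so that $\beta_1=\alpha+1$.

\begin{lemma}\label{cap}
Let $\lambda\geq3$ and $p_1\leq1$. Suppose that \eqref{model} and $f(s)$ are given on an interval with right endpoint $s_0$, that $\Ric+\nabla^2f>0$, and that at $s_0$
$$\beta_1=\beta_2\geq1,\qquad\kappa>\lambda-2.$$
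After a change in an arbitrarily small neighborhood of $s_0$, the functions $b_1,b_2,f$ extend to smooth radial functions on $\{|x|\leq e^{-s_0}\}$ for which $\Ric+\nabla^2f>0$.
\end{lemma}

\begin{proof}
For $0<\tau<1$, consider the point
\begin{equation}\label{curve}
\alpha=-\tau,\qquad\beta_1=1-\tau,\qquad\beta_2=\eps(1-\tau),\qquad\kappa=\frac{\lambda-2}{\tau}-1+\tau.
\end{equation}
Here $\kappa$ decreases from $\infty$ to $\lambda-2$ as $\tau$ increases. Let $\tau_0$ be the value at which it equals $\kappa(s_0)$, and fix $\eps\in(0,1)$ with $p_2\eps^2\leq\tau_0/6$.

First keep $\kappa$ constant, and move $\alpha,\beta_1,\beta_2$ linearly from their values at $s_0$ to the values \eqref{curve} at $\tau_0$. All three decrease strictly. If this is done on a short enough interval, the terms $-\alpha'$ and $-\beta_i'$ make every expression in \eqref{E} positive.

From then on follow \eqref{curve}, where $\tau(s)$ starts at $\tau_0$ and solves
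$$\tau'=\tau^4(1-\tau^2).$$
Thus $\tau$ increases to $1$. Since $\kappa\geq1$, substitution in \eqref{E} gives
$$E_\S=\tau'+\tau(1-\tau),\qquad E_1=\tau'+\kappa(1-\tau)\geq1-\tau,\qquad E_2=\eps E_1.$$
Using $\lambda\geq3$ and $p_1\leq1$, we also get
\begin{align*}
E_0&=2\tau^4(1-\tau^2)+(\lambda-2)(1-\tau^2)^2-\tau(1-\tau)-(p_1+p_2\eps^2)(1-\tau)^2\\
&\geq(1-\tau)\Big(\tau\big[1-(1+\tau)(\tau-2\tau^3)\big]-p_2\eps^2\Big).
\end{align*}
As $\tau-2\tau^3\leq1/3$ on $[0,1]$, this is at least $(1-\tau)\tau_0/6$. So all four expressions are bounded below by $c(1-\tau)$ with $c>0$.

It remains to examine $x=0$. Integrating the equation for $\tau$ gives $|x|^2=e^{-2s}=(1-\tau)e^{A(\tau)}$, with $A$ analytic near $\tau=1$. Hence $1-\tau$ is an analytic function of $|x|^2$ with a simple zero at $0$. Each of $b_1'$, $b_2'$ and
$$f'=(1-\tau)\Big((\lambda-2)\frac{1+\tau}{\tau}-1+p_1+p_2\eps\Big)$$
is $1-\tau$ times an analytic function of $\tau$. Therefore $b_1,b_2,f$ are smooth functions of $|x|^2$. Finally, $e^{2a}=e^{2b_1}|x|^2$ is comparable to $1-\tau$. So $\Ric+\nabla^2f$ has a positive lower bound, which persists at $x=0$.
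\end{proof}

\begin{theorem}\label{handle}
In either the real or the complex case, let $\Omega\subset M$ be a positive domain. Let $\Omega'\subset M$ be obtained from it by attaching an embedded handle of index $\lambda\geq3$. Then $\Omega'$ is ambient isotopic to a positive domain.
\end{theorem}

\begin{proof}
\emph{Step 1: coordinates.} Write the handle coordinates as
$$(x,y)=(x,y_1,y_2)\in\R^\lambda\times\R^{p_1}\times\R^{p_2},$$
with core $\{y=0\}$. In the real case take $p_1=0$. In the complex case take $p_1\in\{0,1\}$ so that $\lambda+p_1=2j$ is even. By the disc theorem, we can then reparametrize the handle near its center so that $(x,y_1)\in\C^j$ and $y_2\in\C^{n-j}$ are holomorphic coordinates there. (If orientations disagree, first reflect one $x$-coordinate.) Every metric \eqref{model} is Hermitian in this chart. Since $b_1,b_2$ depend only on the factor $\C^j$, its Lee form is exact:
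\begin{equation}\label{lee}
\theta=d\vartheta,\qquad\vartheta=(2j-2)b_1+p_2b_2.
\end{equation}
In the real case we put $\vartheta=0$.

Rescale so that the chart contains $\{|x|\leq e,\ |y|\leq5\}$. Let $B=\{|y|\leq5\}$, and regard $\S^{\lambda-1}\times B$ as a neighborhood of the attaching sphere in $\p\Omega$. Choose an exterior collar $\p\Omega\times[-2,3]$ with coordinate $s$, where $\p\Omega=\{s=-2\}$. Stretching it along the handle, we arrange that on $\S^{\lambda-1}\times B\times[-1,3]$ it is the map $(\xi,y,s)\mapsto(e^{-s}\xi,y)$, and that it misses $\{|x|<e^{-3},\ |y|\leq5\}$.

\smallskip
\emph{Step 2: a convex function on the collar.} Extend $g$ and $f$ from a small neighborhood of $\Omega$ over the collar, so that $g$ is Euclidean and $f=0$ on $\S^{\lambda-1}\times B\times[-1,3]$. Fix a small $\delta_0>0$ such that, for $s\leq-2+3\delta_0$, we have $\cR_f>0$ and the level sets of $s$ are strictly convex.

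Let $u(s)$ be non-decreasing, with $u=0$ for $s\leq-2+2\delta_0$, and with $u'\geq1$ very large for $s\geq-2+3\delta_0$. By \eqref{hess}, all level sets of $s$ are strictly convex for $e^{2u}g$. We rename this metric $g$. Now $e^{Cs}$ is strictly convex on the collar for large $C$. Composing it with a convex non-decreasing function, we obtain $\phi(s)$ which vanishes near $\Omega$ and satisfies
$$\nabla^2\phi\geq0\ \text{ everywhere},\qquad \phi'>0\ \text{ and }\ \nabla^2\phi>0\ \text{ for }s\geq-2+\delta_0.$$

\smallskip
\emph{Step 3: the shape of the handle.} Let $\zeta(|y|)\in[0,1]$ vanish for $|y|\leq4$ and equal $1$ near $|y|=5$. Define functions $q_1,q_2$ on $\p\Omega$ by
$$q_i=(1-\zeta)(|y_i|^2-1)+5\zeta\quad\text{on }\S^{\lambda-1}\times B,\qquad q_i=5\quad\text{elsewhere}.$$
If $p_i=0$, read $y_i=0$. Note that $\max(q_1,q_2)\geq5$ outside $\S^{\lambda-1}\times\{|y|<4\}$. On the collar put
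$$\rho_i=-\rmax_1(-s,-q_i),\qquad D_0=\{\rho_1\leq0,\ \rho_2\leq0\},\qquad F_i=D_0\cap\{\rho_i=0\}.$$
Then $\min(s,q_i)-\frac12\leq\rho_i\leq\min(s,q_i)$, and $d\rho_i$ is a convex combination of $ds$ and $dq_i$. We record three facts.

(a) For $s\geq-1$, we have $\la d\rho_i,ds\ra\geq0$ and $\la d\rho_1,d\rho_2\ra\geq0$. Indeed, $ds\perp dq_i$ there. Moreover, $dq_1$ and $dq_2$ both occur only where $q_1,q_2<s+1\leq4$. At such points $|y|<4$, so $dq_1\perp dq_2$.

(b) We have $d\rho_i\neq0$ on $F_i$. This is clear if $ds$ occurs in $d\rho_i$. Otherwise $q_i=0$ and $s\geq1$. Since the point lies in $D_0$, both $q_1$ and $q_2$ are at most $\frac12$. So $|y|<4$ and $|y_i|=1$, which gives $dq_i\neq0$.

(c) Near $D_0\cap\{s\geq2\}$, we have $\rho_i=|y_i|^2-1$. Indeed, on this set $q_1,q_2\leq\frac12<s-1$.

By (c), the set
$$D=\Omega\cup D_0\cup\{|x|\leq e^{-3},\ |y_1|\leq1,\ |y_2|\leq1\}$$
is bounded by two smooth faces extending $F_1$ and $F_2$. It is a copy of $\Omega'$ with corners.

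\smallskip
\emph{Step 4: making the faces convex.} Choose smooth functions $U,V$ on $\R$ with
\begin{gather*}
U=0\text{ on }(-\infty,-1],\qquad U'\geq0,\qquad U'(0)=C_1,\\
V=0\text{ on }(-\infty,-2],\qquad V''\geq0,\qquad V''=1\text{ on }[-1,0].
\end{gather*}
Let $\eta(s),\eta_1(s)\geq 0$ vanish near $s=3$, with $\eta=1$ for $s\leq2$ and $\eta_1=1$ on the support of $\eta$. Put
$$v=\delta\eta\sum_iU(\rho_i/\delta),\qquad \tilde\phi=\phi+C_2\delta^2\eta_1\sum_iV(\rho_i/\delta),\qquad\tilde g=e^{2v}g.$$
These changes are supported in $\{s\geq-2\delta\}$. We choose $C_1$, $C_2$ and $\delta$ in this order.

By \eqref{hess}, on $\ker d\rho_i$ we have $\tilde\nabla^2\rho_i=\nabla^2\rho_i+\la dv,d\rho_i\ra g$. On $F_i\cap\{s\leq2\}$, fact (a) gives $\la dv,d\rho_i\ra\geq C_1|d\rho_i|^2$. By (b), a large $C_1$, independent of $\delta$, makes $\tilde\nabla^2\rho_i\geq0$ on $\ker d\rho_i$ there. On $F_i\cap\{s\geq2\}$ we use (c). The metric $g$ is Euclidean up to a factor depending on $s$, so $\nabla^2\rho_i\geq0$ on $\ker d\rho_i$. Also $ds\perp d\rho_i$, so $\la dv,d\rho_i\ra\geq0$. Thus both faces satisfy the conditions of Lemma \ref{corner} for $\tilde g$.

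Next, \eqref{hess} gives on $D_0$
\begin{align*}
\tilde\nabla^2\tilde\phi=\nabla^2\phi&+\eta\sum_iU'(\rho_i/\delta)\big(\la d\rho_i,d\phi\ra g-d\rho_i\otimes d\phi-d\phi\otimes d\rho_i\big)\\
&+C_2\eta_1\sum_iV''(\rho_i/\delta)\,d\rho_i\otimes d\rho_i+O(\delta).
\end{align*}
The terms $\la d\rho_i,d\phi\ra$ are non-negative by (a). Wherever $\eta U'(\rho_i/\delta)\neq0$ on $D_0$, we have $\eta_1V''(\rho_i/\delta)=1$. So for large $C_2$, independent of $\delta$, the Cauchy--Schwarz inequality absorbs the mixed terms into $\frac12\nabla^2\phi$ and the last sum. For small $\delta$ we conclude that $\tilde\nabla^2\tilde\phi\geq0$ on $\Omega\cup D_0$, with strict inequality where $s\geq-2+\delta_0$.

For $s\leq-2+2\delta_0$, the metric has not been changed and $\cR_f>0$. Hence
$$\tilde\cR_{f+K\tilde\phi}=\tilde\cR_f+K\tilde\nabla^2\tilde\phi>0\quad\text{on }\Omega\cup D_0$$
for every sufficiently large $K$.

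\smallskip
\emph{Step 5: closing the handle.} Near $D_0\cap\{s=3\}$, the metric has the form \eqref{model} with $b_1=b_2=u$, and the weight is $K\phi(s)$. By \eqref{lee}, our tensor there is $\Ric+\nabla^2\hat f$ with $\hat f=K\phi+t\vartheta$. The corresponding $\kappa(3)$ equals $K\phi'(3)+O(1)$, which exceeds $\lambda-2$ for large $K$. Lemma \ref{cap} extends the metric and $\hat f$ over $\{|x|\leq e^{-3}\}$. The function $\vartheta$ is smooth there, and we take $\hat f-t\vartheta$ as the weight.

For any metric \eqref{model}, the Hessian of $|y_i|^2$ agrees with the Euclidean one on the kernel of $d|y_i|^2$, and $d|y_1|^2\perp d|y_2|^2$. So Lemma \ref{corner} applies to $D$.
\end{proof}

\noindent The theorem can be iterated, since each isotopy carries the remaining handles along. In particular, if a closed manifold $M$ is obtained from a positive domain by attaching handles of index at least $3$, then $M$ is positive.

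\section{The Riemannian Ricci curvature and fundamental group}

We now build the positive domain from which the handles start. The first two lemmas concern the real case.

\begin{lemma}\label{drill}
Let $M^m$ be a closed positive manifold, and let $P\subset M$ be a closed submanifold of codimension $\lambda\geq3$ with trivial normal bundle. Then the complement of an open tubular neighborhood of $P$ is positive.
\end{lemma}

\begin{proof}
Let $r$ be the distance to $P$, and put $s=-\log r$ and $p=m-\lambda$. Consider $u=u(s)$ with $\beta=u'\geq0$. Since $\Delta r=(\lambda-1)/r+O(1)$, formula \eqref{conf} gives
\begin{equation}\label{gain}
\tilde\cR_{\tilde f}\geq\cR_f+r^{-2}\big((\lambda-2)\beta-\beta'-(m-2)\beta^2-Cr\beta\big)g.
\end{equation}
Fix small $r_0,\beta_0>0$ with $(m-2)\beta_0+Cr_0<1/4$. Take $u=0$ for $r\geq r_0$. On $r_0/2\leq r\leq r_0$, take $\beta$ so small in $C^1$ that the right side of \eqref{gain} is positive. For $r\leq r_0/2$, require $0<\beta\leq\beta_0$ and $\beta'\leq\beta/2$, with $\beta=\beta_0$ for all small $r$. Then $\tilde\cR_{\tilde f}>0$ on $M\setminus P$.

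Use an orthonormal normal frame and the exponential map to identify a neighborhood of $P$ with a neighborhood of $P\times\{0\}$ in $P\times\R^\lambda$. The pair $(g,f)$ differs from $(g|_P+|dx|^2,f|_P)$ by $O(r)$. Interpolate between the two with a cutoff function of $r/\eps$, so that the second pair is used for $r\leq\eps$ and the first for $r\geq2\eps$. The new data have first derivatives $O(1)$ and second derivatives $O(1/r)$, uniformly in $\eps$. By the Gauss lemma we still have $|dr|=1$. So \eqref{gain} holds for the new data with a uniform constant $C$, and on $r\leq2\eps$ its right side is at least $(\frac12\beta_0r^{-2}-C'r^{-1})g$. This is positive for small $\eps$.

For $r\leq\eps$, the conformally changed metric and weight are now
$$e^{2a}(ds^2+g_\S)+e^{2b}g|_P,\qquad f|_P+(m-2)u(s),$$
with $a=u-s$ and $b=u$. In the notation of Section \ref{wp},
$$(\alpha,\beta,\kappa)=(\beta_0-1,\ \beta_0,\ \lambda-2).$$
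We keep $\beta=\beta_0$ and change $\alpha,\kappa$ along a path, first computing as though $P$ were flat and $f|_P$ constant. For $\kappa=\lambda-2$ and constant $\alpha\in[\beta_0-1,-\beta_0]$, the expressions \eqref{E} are
$$(\lambda-2)|\alpha|(1-|\alpha|)-p\beta_0^2,\qquad(\lambda-2)(1+\alpha),\qquad(\lambda-2)\beta_0.$$
They are positive if $(p+1)\beta_0<1$. So we can move $\alpha$ slowly from $\beta_0-1$ to $-\beta_0$. We then move it to $\beta_0$ with $\alpha'=\frac12$ and $\kappa'=1$. On this last piece $E_1>0$ and $E_0,E_\S\geq\frac12-O(\beta_0)$. These are positive if $\beta_0$ was chosen small in terms of $m$.

By the Appendix, the curvature of $P$ and the function $f|_P$ change $e^{2a}\cR$ by $O(e^{a-b}+e^{2(a-b)})$. Along the path $\alpha\leq\beta$, and at its start $a-b=-s$. So these errors are negligible if the path starts at a large value of $s$. We cut the manifold off at the end of the path. There $\alpha,\beta>0$, so the boundary is strictly convex.
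\end{proof}

\begin{lemma}\label{core}
Let $X$ be as in Theorem \ref{B}. There are a compact connected manifold $\Sigma^d$, positive in the real sense, and a map $\Sigma\to X$ which is bijective on $\pi_1$ and surjective on $\pi_2$. In case (1) we can take $d=3$, and in case (2) we can take $d=r^2+5$.
\end{lemma}

\begin{proof}
The universal cover of $X$ is compact, so $\pi_2(X)$ is generated by finitely many elements, say $\ell\geq1$ of them.

In case (1), let $\Sigma$ be $\S^3$ with $\ell+1$ open balls removed. It is positive by Lemma \ref{drill}. It is homotopy equivalent to a wedge of $\ell$ two-spheres, which we map to the generators.

In case (2), let $\Gamma=\pi_1(X)\subset SU(r)$ and
$$Q=(SU(r)/\Gamma)\times\#_\ell(\S^2\times\S^2),\qquad q=\dim Q=r^2+3.$$
Both factors have metrics of positive Ricci curvature, the second by \cite{SY}. Give the first factor any handle decomposition, and give the second one with a single $0$-handle, $2\ell$ two-handles and a $4$-handle. Let $Q_2$ be the union of the handles of index at most $2$ in the product decomposition. It is homotopy equivalent to the wedge of $2\ell$ two-spheres with a $2$-complex whose fundamental group is $\Gamma$. So there is a map $Q_2\to X$ which is bijective on $\pi_1$ and surjective on $\pi_2$.

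Put $\Sigma=\p(Q_2\times D^3)$. The manifold $Q_2\times D^3$ is built from $\Sigma$ by handles of index at least $q+1$. Hence the projection $\Sigma\to Q_2$ is bijective on $\pi_1$ and $\pi_2$.

To see that $\Sigma$ is positive, start with $\p(Q\times D^3)=Q\times\S^2$, which has positive Ricci curvature. Remove the handles of $Q\times D^3$ of index $i\geq3$ one at a time, from the top down. Each removal deletes a copy of $D^i\times\S^{q+2-i}$ from the boundary, and what remains is positive by Lemma \ref{drill}. It then glues in $\S^{i-1}\times D^{q+3-i}$. This amounts to attaching two handles, of indices $q+3-i\geq3$ and $q+2$. By Theorem \ref{handle}, the new boundary is positive.
\end{proof}

The next lemma passes from the real case to the complex case. Recall that $\Sigma\subset X$ is \emph{totally real} if $T\Sigma\cap JT\Sigma=0$.

\begin{lemma}\label{thick}
Let $X$ be a complex manifold of dimension $n$. Let $\Sigma\subset X$ be a compact totally real submanifold of dimension $d<n$, possibly with boundary, which is positive in the real sense. Then $\Sigma$ has a thickening in $X$ which is a positive domain in the complex sense.
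\end{lemma}

\noindent By a thickening we mean a normal disc bundle with rounded corners, taken up to isotopy.

\begin{proof}
Let $(h,\psi)$ satisfy $\Ric_h+\nabla_h^2\psi>0$ with strictly convex boundary. Extend $\Sigma$, $h$ and $\psi$ slightly past the boundary. Since $\Sigma$ is totally real, every field of symmetric forms on $T\Sigma$ extends to a field of $J$-invariant symmetric forms on $TX$ near $\Sigma$. In particular, there is a Hermitian metric $g$ inducing $h$. We correct it three times. Below, $y^1,y^2,\dots$ are local defining functions of $\Sigma$. Each correction acts linearly on the quantity being corrected, so local corrections can be patched by a partition of unity.

First, adding $\sum y^\mu T_\mu$ to $g$, with $T_\mu$ symmetric and $J$-invariant, changes the second fundamental form by $-\frac12\sum T_\mu|_{T\Sigma}\otimes\nabla y^\mu$. So we can make $\Sigma$ totally geodesic.

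Second, we make $\theta|_{T\Sigma}=0$. Since $d<n$, there is locally a function $y$ vanishing on $\Sigma$ such that, along $\Sigma$, the form $dy$ has unit length and annihilates $T\Sigma+JT\Sigma$. Let $\xi$ be the $1$-form dual to a vector field tangent to $\Sigma$. Add to $\omega$ the real $(1,1)$-form
$$y\,(\xi\wedge Jdy+dy\wedge J\xi).$$
The form in parentheses vanishes on $T\Sigma+JT\Sigma$, so $\Sigma$ stays totally geodesic. Along $\Sigma$, the form $d\omega$ changes by $-\xi\wedge dy\wedge Jdy$. Hence $\theta=\Lambda d\omega$ changes by $\pm\xi$, the sign depending only on conventions. As $\xi$ is arbitrary, we can achieve $\theta|_{T\Sigma}=0$. Since $\Sigma$ is totally geodesic, $\nabla\theta$ then vanishes on $T\Sigma$.

Third, adding $\sum y^\mu y^\nu T_{\mu\nu}$ does not change the $1$-jet of $g$ along $\Sigma$. For $v$ tangent and $w$ normal, it changes the curvature $R(v,w,w,v)$ by $-\sum dy^\mu(w)dy^\nu(w)T_{\mu\nu}(v,v)$. So for any $\eps>0$ we can arrange
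\begin{equation}\label{mixed}
R(v,w,w,v)=-\eps|v|^2|w|^2.
\end{equation}

Let $\pi$ be the nearest point projection to $\Sigma$, let $r$ be the distance, and put $f=\psi\circ\pi+Lr^2$. By the Gauss equation, along $\Sigma$
$$\cR_f|_{T\Sigma}=\Ric_h+\nabla_h^2\psi-\eps(2n-d)h,$$
which is positive for small $\eps$. Along $\Sigma$, the Hessian of $r^2$ is twice the normal part of the metric. So for large $L$ we have $\cR_f>0$ along $\Sigma$, and hence nearby.

The hypersurfaces $\{r=\delta\}$ are strictly convex for small $\delta$. Indeed, their tangent vectors are the values $Y(\delta)$ of Jacobi fields along normal geodesics, with $Y(0)$ tangent and $Y'(0)$ normal to $\Sigma$. We have $\nabla^2r(Y,Y)=\la Y',Y\ra$. This quantity vanishes at $0$, and by \eqref{mixed} its derivative there is $|Y'(0)|^2+\eps|Y(0)|^2>0$.

If $\p\Sigma=\emptyset$, the domain $\{r\leq\delta\}$ is positive. Otherwise, write $\Sigma=\{\sigma\leq0\}$ with $\sigma$ strictly convex near $\p\Sigma$. For large $L'$, the function $\rho_2=\sigma\circ\pi+L'r^2$ is strictly convex near $\p\Sigma$ in $X$. With $\rho_1=r^2-\delta^2$, we have $\la d\rho_1,d\rho_2\ra=4L'r^2\geq0$. For small $\delta$, Lemma \ref{corner} completes the proof.
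\end{proof}

\begin{theorem}\label{weighted}
Let $X$ be as in Theorem \ref{B} and let $t\in\R$. Then $X$ has a Hermitian metric and a function $f$ with $\Ric+t\nabla\theta+\nabla^2f>0$.
\end{theorem}

\begin{proof}
Take the map $\Sigma^d\to X$ of Lemma \ref{core}. In both cases $d<n$ and $3d<2n+2$. The linear maps $\R^d\to\C^n$ whose complex-linear extension is not injective form a stratified set of real codimension $2(n-d+1)>d$. By Thom's transversality theorem, our map is homotopic to a totally real embedding. Let $\Omega$ be the positive thickening given by Lemma \ref{thick}, and let $W=X\setminus\operatorname{int}\Omega$.

The codimension of $\Sigma$ is at least $5$. By general position, the inclusions $\p\Omega\subset\Omega$ and $W\subset X$ are bijective on $\pi_0$, $\pi_1$ and $\pi_2$. Hence $(W,\p W)$ is $2$-connected. By Wall's theorem, $X$ is obtained from $\Omega$ by attaching handles of index at least $3$. Theorem \ref{handle} shows that $X$ is positive.
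\end{proof}

For $t=0$, the following is Lott's construction \cite{Lo}.

\begin{corollary}\label{product}
Let $X$ be as in Theorem \ref{B} and let $t\neq1$. For all large $N$, the manifold $X\times\P^N$ has a Hermitian metric with $\Ric+t\nabla\theta>0$.
\end{corollary}

\begin{proof}
Take $(g,f)$ from Theorem \ref{weighted} and put $w=f/(1-t)$. The metric
$$g+\eps^2e^{-w/N}g_{FS}$$
is Hermitian, and its Lee form is the pull-back of $\theta_g-dw$. For this warped product, $\Ric+t\nabla\theta$ has no mixed components. On $TX$ it equals
$$\Ric_g+\nabla^2w-\frac{dw\otimes dw}{2N}+t(\nabla\theta_g-\nabla^2w)=\cR_f-\frac{dw\otimes dw}{2N},$$
which is positive for large $N$. On $T\P^N$ it equals $\Ric_{FS}+O(\eps^2)g_{FS}$, which is then positive for small $\eps$.
\end{proof}

\noindent\emph{The proof of Theorem \ref{B}.} This is Theorem \ref{weighted} with $t=0$. \qed

\medskip
\noindent\emph{The proof of Theorem \ref{A}.} Myers' theorem gives $(2)\Rightarrow(1)$. Conversely, embed the finite group $\pi_1(Z)$ in some $SU(r)$ with $r\geq 2$, and let $k_0=2r^2+7$. For $k\geq k_0$, apply Corollary \ref{product} to $X=Z\times\P^k$ with $t=0$. If $Z$ is simply connected, the corollary applies as soon as $\dim_\C X\geq4$. \qed

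\section{The Lee form and rational connectedness}

We now write $\Ric_\theta=\Ric+\nabla\theta$. We call this tensor \emph{$k$-positive} if $\sum_{a=1}^k\Ric_\theta(e_a,\bar e_a)>0$ for all unitary $k$-frames in $T^{1,0}X$. It is then $p$-positive for $k\leq p\leq n$.

\begin{lemma}\label{bochner}
Let $z^1,\dots,z^p$ be local holomorphic functions with independent differentials on a Hermitian manifold. Let $e_1,\dots,e_p$ be a unitary frame of the orthogonal complement of $\bigcap\ker dz^a$ in $T^{1,0}X$. Then
$$\Delta_\theta\log|dz^1\wedge\dots\wedge dz^p|^2\geq2\sum_{a=1}^p\Ric_\theta(e_a,\bar e_a).$$
\end{lemma}

\begin{proof}
A constant linear change of the $z^a$ affects neither side. So we may complete them to holomorphic coordinates with $g_{i\bar j}=\delta_{ij}$ at a given point. Let $a,b$ run from $1$ to $p$, and let $i,j$ run from $1$ to $n$. The function on the left is $\log\det G$, where $G^{a\bar b}=g^{a\bar b}$.

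By \eqref{chern}, $\Delta_\theta z^a=0$. Bochner's formula for the operator $\Delta_\theta$ therefore gives, at the point,
$$\Delta_\theta G^{a\bar a}=2|\nabla^2z^a|^2+2\Ric_\theta(\p_a,\p_{\bar a}).$$
The components of $-\nabla^2z^a$ are the Christoffel symbols
$$\Gamma^a_{ij}=\tfrac12(\p_ig_{j\bar a}+\p_jg_{i\bar a}),\qquad\Gamma^a_{i\bar j}=\tfrac12(\p_{\bar j}g_{i\bar a}-\p_{\bar a}g_{i\bar j}),\qquad\Gamma^a_{\bar i\bar j}=0.$$
Moreover, $-\p_iG^{a\bar b}=\p_ig_{b\bar a}=\Gamma^a_{ib}+\overline{\Gamma^b_{a\bar i}}$. It follows that
\begin{multline}\label{slack}
\tfrac12\Delta_\theta\log\det G-\sum_a\Ric_\theta(\p_a,\p_{\bar a})\\
=\sum_{a,i,j}\big(|\Gamma^a_{ij}|^2+2|\Gamma^a_{i\bar j}|^2\big)-\sum_{a,b,i}\Big|\Gamma^a_{ib}+\overline{\Gamma^b_{a\bar i}}\Big|^2.
\end{multline}
Split the last sum according to $i\leq p$ or $i>p$. In the indices $(i,b)$, the term $\Gamma^a_{ib}$ is symmetric and the term $\Gamma^b_{a\bar i}$ is skew. So the part with $i\leq p$ equals
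$$\sum_{a,b,\,i\leq p}\big(|\Gamma^a_{ib}|^2+|\Gamma^b_{a\bar i}|^2\big).$$
The part with $i>p$ is at most
$$\sum_{a,b,\,i>p}\big(|\Gamma^a_{ib}|^2+|\Gamma^a_{bi}|^2+2|\Gamma^b_{a\bar i}|^2\big).$$
Together these are bounded by the first sum on the right of \eqref{slack}.
\end{proof}

\begin{theorem}\label{rigid}
Let $X$ be a compact Hermitian manifold with $k$-positive $\Ric_\theta$. Let $\Phi:X\dashrightarrow Y$ be a dominant meromorphic map to a compact complex manifold with $K_Y$ pseudo-effective. Then $\dim_\C Y<k$. In particular, if $X$ is K\"ahler, its rational quotient has dimension less than $k$.
\end{theorem}

\begin{proof}
Suppose that $p=\dim_\C Y\geq k$. The map $\Phi$ is holomorphic outside an analytic set of codimension at least $2$. The bundle $\Phi^*K_Y$ extends to a line bundle $L$ on $X$, obtained by pushing forward from a resolution of $\Phi$ and taking the double dual. By Hartogs' theorem, pull-back of forms extends to a non-zero map $\sigma:L\to\Omega^p_X$. Since plurisubharmonic functions also extend across codimension $2$, the bundle $L$ has a singular metric with plurisubharmonic weights.

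For a local frame $e$ of $L$, write $|e|^2=\exp(-\psi)$ and $w=\log|\sigma(e)|_g^2$. Then $\psi+w$ is a globally defined upper semicontinuous function, not identically $-\infty$. Let $x_0$ be a maximum point. There $\psi$ is finite and $\sigma(e)\neq0$, so $w$ is smooth near $x_0$. The sub-mean value inequality for $\psi$ on complex lines through $x_0$ gives $\sqrt{-1}\,\p\bar\p w(x_0)\leq0$. By \eqref{chern}, $\Delta_\theta w(x_0)\leq0$.

On the dense open set where $\Phi$ is a holomorphic submersion, $\sigma(e)$ is locally a holomorphic unit times $dz^1\wedge\dots\wedge dz^p$, where the $z^a$ are pulled-back coordinates. Lemma \ref{bochner} gives $\Delta_\theta w\geq c$ there, for a constant $c>0$. By continuity $\Delta_\theta w(x_0)\geq c$, a contradiction. The last assertion follows from Section \ref{quoted}.
\end{proof}

\noindent\emph{The proof of Theorem \ref{C}.} For $t=1$, apply Theorem \ref{rigid} with $k=1$. The rational quotient is a point, so the manifold is projective and rationally connected. For $t\neq1$, let $S$ be a $K3$ surface. By Corollary \ref{product}, the K\"ahler manifold $S\times\P^2\times\P^N$ has a Hermitian metric with $\Ric+t\nabla\theta>0$ for large $N$. It has a non-zero holomorphic $2$-form, so it is not rationally connected. \qed

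\medskip
\noindent\emph{The proof of Corollary \ref{D}.} For a balanced metric $\Ric_\theta=\Ric$, so Theorem \ref{C} applies with $t=1$. \qed

\section{Examples on compact K\"ahler manifolds}

\begin{proposition}\label{ex}
Among the compact K\"ahler manifolds which have a Hermitian metric of positive Riemannian Ricci curvature, there are
\begin{enumerate}
\item non-projective manifolds;
\item projective manifolds whose rational quotient is of general type, of any dimension $p\geq2$;
\item projective manifolds with any given non-trivial finite fundamental group.
\end{enumerate}
None of these has a balanced metric of positive Riemannian Ricci curvature.
\end{proposition}

\begin{proof}
Apply Theorem \ref{A}. For (1), let $Z$ be a non-projective $K3$ surface. For (2), let $Z\subset\P^{p+1}$ be a smooth hypersurface of degree $p+3$. For (3), use Serre's theorem \cite{Se} that every finite group is the fundamental group of a projective manifold. The last assertion follows from Corollary \ref{D}, since rationally connected manifolds are simply connected.
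\end{proof}

Theorem \ref{B} also shows that neither obstruction discussed in \cite{Y} survives the introduction of a weight. The product of two $K3$ surfaces has a Hermitian metric with $\Ric+\nabla^2f>0$. Yet its canonical bundle is trivial, and it is spin with $\widehat A$-genus $4$.

A compact K\"ahler \emph{surface} with a Hermitian metric of positive Riemannian Ricci curvature has Kodaira dimension $-\infty$ by \cite{Y}, and has $b_1=0$. It is therefore rational. We do not know the answers to the following questions.

\begin{question}
What is the smallest dimension of an example as in Proposition \ref{ex}? Is the product of a $K3$ surface with $\P^1$ such an example?
\end{question}

\begin{question}
Does every rationally connected manifold have a Hermitian metric of positive Riemannian Ricci curvature? By Theorem \ref{A}, this is true after taking a product with projective spaces.
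\end{question}

\section{Appendix: The weighted Ricci curvature of warped products}

We derive \eqref{E}. Consider a metric $g=d\ell^2+\sum_je^{2c_j(\ell)}h_j$, where $h_j$ is a metric in dimension $m_j$, and a function $f(\ell)$. Let a dot denote $d/d\ell$, and put
$$H=\sum_jm_j\dot c_j-\dot f.$$
By the standard formulas for warped products, $\Ric+\nabla^2f$ has no mixed components, and
\begin{align*}
(\Ric+\nabla^2f)(\p_\ell,\p_\ell)&=-\dot H-\sum_jm_j\dot c_j^{\,2},\\
\Ric+\nabla^2f&=\Ric_{h_j}-(\ddot c_j+H\dot c_j)\,g\qquad\text{on the $j$-th factor.}
\end{align*}
For the metric \eqref{warp} we have $d\ell=e^ads$ and $H=e^{-a}(\alpha-\kappa)$. Hence, for any function $c(s)$,
$$e^{2a}(\ddot c+H\dot c)=c''-\alpha c'+(\alpha-\kappa)c'=c''-\kappa c'.$$
Taking $c=a$ and $c=b_i$ gives $E_\S$ and $E_i$. In the radial direction we get
$$-(\alpha'-\kappa')+\alpha(\alpha-\kappa)-(\lambda-1)\alpha^2-p_1\beta_1^2-p_2\beta_2^2=E_0.$$

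In Lemma \ref{drill}, a flat factor is replaced by a compact manifold $(P,g|_P)$ with warping function $e^b$, and $f|_P$ is added to the weight. This adds to $\Ric+\nabla^2f$ the tensor
$$\Ric_P+\nabla_P^2(f|_P)-db\otimes d(f|_P)-d(f|_P)\otimes db.$$
For bounded $b'$, its norm is $O(e^{-2b}+e^{-a-b})$. Multiplying by $e^{2a}$ gives the error term used there.

\begin{thebibliography}{99}

\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun and T. Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension. J. Algebraic Geom. 22 (2013), 201--248.

\bibitem{Ca92} F. Campana, Connexit\'e rationnelle des vari\'et\'es de Fano. Ann. Sci. \'Ecole Norm. Sup. 25 (1992), 539--545.

\bibitem{Ca04} F. Campana, Orbifolds, special varieties and classification theory. Ann. Inst. Fourier 54 (2004), 499--630; appendix, 631--665.

\bibitem{CDP} F. Campana, J.-P. Demailly and T. Peternell, Rationally connected manifolds and semipositivity of the Ricci curvature. arXiv:1210.2092.

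\bibitem{GI} G. Ganchev and S. Ivanov, Analytic fields on compact balanced Hermitian manifolds. arXiv:dg-ga/9606011.

\bibitem{GHS} T. Graber, J. Harris and J. Starr, Families of rationally connected varieties. J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem{GL} M. Gromov and H. B. Lawson, The classification of simply connected manifolds of positive scalar curvature. Ann. of Math. 111 (1980), 423--434.

\bibitem{HW} G. Heier and B. Wong, On projective K\"ahler manifolds of partially positive curvature and rational connectedness. Doc. Math. 25 (2020), 219--238.

\bibitem{Ko} S. Kobayashi, On compact K\"ahler manifolds with positive definite Ricci tensor. Ann. of Math. 74 (1961), 570--574.

\bibitem{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori, Rational connectedness and boundedness of Fano manifolds. J. Differential Geom. 36 (1992), 765--779.

\bibitem{Li} W.-Q. Li, Positive Bakry--\'Emery Ricci curvature on homotopy spheres. arXiv:2608.24394.

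\bibitem{LY} K. Liu and X. Yang, Geometry of Hermitian manifolds. arXiv:1011.0207.

\bibitem{Lo} J. Lott, Some geometric properties of the Bakry--\'Emery--Ricci tensor. Comment. Math. Helv. 78 (2003), 865--883.

\bibitem{Ou} W. Ou, A characterization of uniruled compact K\"ahler manifolds. arXiv:2501.18088.

\bibitem{RT} P. Reiser and F. Tripaldi, Surgery and positive Bakry--\'Emery Ricci curvature. arXiv:2410.18859.

\bibitem{Se} J.-P. Serre, Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$. Symposium internacional de topolog\'{\i}a algebraica, Mexico City, 1958, 24--53.

\bibitem{SY} J.-P. Sha and D. Yang, Positive Ricci curvature on the connected sums of $S^n\times S^m$. J. Differential Geom. 33 (1991), 127--137.

\bibitem{W} C. T. C. Wall, Geometrical connectivity I. J. London Math. Soc. (2) 3 (1971), 597--604.

\bibitem{Y} X. Yang, Scalar curvature, Kodaira dimension and $\widehat A$-genus. arXiv:1706.01122.

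\bibitem{Y18} X. Yang, RC-positivity, rational connectedness and Yau's conjecture. Camb. J. Math. 6 (2018), 183--212.

\end{thebibliography}

\end{document}
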